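\documentclass[12pt]{article}
\usepackage{amsthm,amsfonts,amsmath,amssymb}

\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\def\la{\lambda}
\def\om{\omega}
\def\C{{\mathbb C}}
\def\sN{{\mathfrak S}_N}
\def\sinf{{\mathfrak S}_{\mathbb N}}

\title{Infinite-dimensional Schur--Weyl duality and square-free polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short self-contained proof of the Tsilevich--Vershik duality
between $SL(2,\C)$ and the infinite symmetric group $\sinf$. It uses
neither the classical Schur--Weyl duality, nor the branching rule, nor
any other theorem on representations of symmetric groups. They are
replaced by one observation: a nonzero permutation-invariant space of
translation-invariant square-free polynomials contains a product
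$(x_1-x_2)\cdots(x_{2n-1}-x_{2n})$. A version of this observation
gives the duality for $SL(d,\C)$ as well.
\end{abstract}

\section{Introduction}

\subsection{General setting}
Tsilevich and Vershik \cite{TV} considered inductive limits of the
spaces $(\C^2)^{\otimes N}$ under isometries commuting with $\sN$ and
$SL(2,\C)$. Their main theorem \cite[Theorem~1]{TV} splits such a limit
into tensor products of irreducible representations of $\sinf$ and
$SL(2,\C)$. Their deduction is brief, because the work is done by two
classical results. The finite Schur--Weyl duality supplies the
irreducible summands and their Young diagrams; it rests in turn on the
double commutant theorem and the theory of Young symmetrizers (see,
e.g., \cite[Lectures~4 and~6]{FH}). The branching rule supplies the
parameters of the embeddings. Our purpose is to show that both results
can be dispensed with.

We work with square-free polynomials. This model of two-row
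representations is due to Vershik and Nikitin, see
\cite[Secs.~4,~5]{VT}; the action of $\mathfrak{sl}_2$ in it is
standard, see, e.g., \cite{Sr}. Both papers contain explicit one-step
branching formulas related to our formula~\eqref{J}. The argument
closest to ours is that of Filmus and Mossel \cite[Sec.~3.1]{FM}.
To show that products of differences \emph{span} the
translation-invariant square-free polynomials, they pass from $f$ to
$f-(i,j)f$ and use the fact that a symmetric polynomial of this kind
is constant. We take the same two steps \emph{inside an arbitrary
invariant subspace}. Then they give irreducibility, nonequivalence, and
the Young diagrams all at once. These finite-dimensional facts are of
course classical. The usual proofs either compute a commutant (for two
rows, one may count orbits on pairs of subsets), or combine James's
submodule theorem \cite[Sec.~4]{James} with a separate spanning
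argument or dimension count. None of this is needed here.

\subsection{Main results}
Theorem~\ref{th:main} is the decomposition
$$
\Pi=\bigoplus_k\Pi_k(h^{(k)})\otimes M_{k+1}
$$
for an arbitrary chain of Schur--Weyl embeddings. It includes the
description of the parameters $h^{(k)}$, the irreducibility of
$\Pi_k(h^{(k)})$, and the assertion on mutual commutants made in
\cite[Sec.~1.2]{TV}. The proof occupies Sections~\ref{finite}
and~\ref{infinite}. Its only substantial step is Lemma~\ref{key}; the
other tools are Schur's lemma and the commutation relations of
$\mathfrak{sl}_2$.

Section~\ref{general}, which is not needed for Theorem~\ref{th:main},
proves the extension to $SL(d,\C)$ and to embeddings that skip levels.
Both possibilities are mentioned in \cite{TV}. The further results of
that paper, on spectral measures and the Coxeter--Laplace operator, are
not our subject.

\subsection{Notation}
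We identify $V_N=(\C^2)^{\otimes N}$ with the space of square-free
(multilinear) polynomials in $x_1,\ldots,x_N$. The basis tensor with
$e_2$ at the positions $i\in I$ and $e_1$ elsewhere becomes
$\prod_{i\in I}x_i$. Thus the monomials are orthonormal, and $\sN$
permutes the variables. The Lie algebra $\mathfrak{sl}_2$ acts through
$$
E=\partial/\partial x_1+\ldots+\partial/\partial x_N
\qquad\text{and}\qquad F=E^*.
$$
The operator $F$ multiplies by $x_1+\ldots+x_N$ and deletes the
monomials containing a square. On forms of degree $n$, the commutator
$[E,F]$ is the scalar $N-2n$, called the \emph{weight}. Let $W_{N,k}$
be the weight $k$ part of $W_N=\ker E$. Let $M_{k+1}$ be the
irreducible $SL(2,\C)$-module of dimension $k+1$, with an
$SU(2)$-invariant inner product and a unit highest weight vector $v_k$.

For $0\le 2n\le N$, put
$$
\xi_n=(x_1-x_2)(x_3-x_4)\cdots(x_{2n-1}-x_{2n})\in W_{N,N-2n},
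\qquad \xi_0=1.
$$
The representation $\pi_{(N-n,n)}$ attached to the diagram $(N-n,n)$ is
the span of the $\sN$-orbit of $\xi_n$. This is the usual definition of
the Specht module \cite[Sec.~4]{James}, a tabloid being recorded by the
monomial of its second row. We assume none of its properties.

\section{Highest weight vectors and Schur--Weyl embeddings}
\label{finite}

If a square-free polynomial changes sign under the transposition
$(i,j)$, then it equals $x_i-x_j$ times a polynomial in the other
variables. To see this, write it as $A+Bx_i+Cx_j+Dx_ix_j$. The idea is
to split off as many such factors as possible.

\begin{lemma}\label{key}
Every nonzero $\sN$-invariant subspace $U\subset W_N$ contains one of
the polynomials $\xi_n$.
\end{lemma}

\begin{proof}
Take a nonzero element of $U$ of the form
$\xi_n\,g(x_{2n+1},\ldots,x_N)$ with $n\ge0$ as large as possible. Then
$g$ is symmetric. Otherwise, for some $i,j>2n$, the space $U$ would
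contain $\xi_n(g-(i,j)g)=\xi_n(x_i-x_j)g'\ne0$, and renumbering the
variables would increase $n$. Next, $\xi_nEg=E(\xi_ng)=0$, so
$\frac{d}{dt}g(t,\ldots,t)=0$. But all monomials of a given degree have
the same coefficient in $g$, so they cannot cancel in $g(t,\ldots,t)$.
Hence $g$ is a nonzero constant.
\end{proof}

\begin{corollary}\label{irr}
For fixed $N$, the $\sN$-modules $W_{N,k}$ with $N=k+2n$, $k,n\ge0$,
are irreducible and pairwise nonequivalent, and
$W_{N,k}=\pi_{(k+n,n)}$.
\end{corollary}

\begin{proof}
The nonzero elements of $W_{N,k}$ have degree $n$, so each of its
nonzero invariant subspaces contains the same vector $\xi_n$. A
subspace and its orthogonal complement cannot both do so. Thus
$W_{N,k}$ is irreducible and generated by $\xi_n$. If
$A:W_{N,k}\to W_{N,l}$ were an isomorphism with $k\ne l$, its graph
$\{w+Aw\}$ would be a nonzero invariant subspace without nonzero
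homogeneous elements, contrary to the lemma.
\end{proof}

The whole of $V_N$ is recovered from $W_N$ by the standard
$\mathfrak{sl}_2$ computation. For $w\in W_{N,k}$, induction on $j$
gives $EF^jw=j(k-j+1)F^{j-1}w$. Hence, for $w'\in W_N$,
$$
(F^iw,F^jw')=\delta_{ij}\,(w,w')\prod_{m=1}^{j}m(k-m+1).
$$
In particular, if $w\ne0$, then $k\ge0$ and $F^{k+1}w=0$. The vectors
$F^jw$ span $V_N$, because $V_N=\ker E\oplus FV_N$ and $F$ is
nilpotent. So $w\otimes F^jv_k\mapsto F^jw$ is a unitary identification
of $\sN\times SL(2,\C)$-modules
\begin{equation}\label{fin}
V_N=\bigoplus_{k=N,N-2,\ldots\,\ge0}W_{N,k}\otimes M_{k+1}.
\end{equation}

\begin{definition}[\cite{TV}]
A Schur--Weyl embedding is a linear isometry $V_N\to V_{N+2}$ that
commutes with $SL(2,\C)$ and with $\sN\subset{\mathfrak S}_{N+2}$.
\end{definition}

Such a map commutes with $E$ and $F$. Therefore, in terms
of~\eqref{fin}, the Schur--Weyl embeddings are exactly the maps
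\begin{equation}\label{blocks}
\bigoplus_kJ_k\otimes1,
\end{equation}
where the $J_k:W_{N,k}\to W_{N+2,k}$ are $\sN$-equivariant isometries.
To list these, it is enough to look at the image of $\xi_n$. For
$N=k+2n$, write $y_i=x_{2n+i}$ and consider the space of linear forms
$$
L_k=\{a(y_1+\ldots+y_k)+by_{k+1}+cy_{k+2}:\ ka+b+c=0\}.
$$
Its dimension is $2$ for $k\ge1$ and $1$ for $k=0$.

\begin{proposition}\label{embed}
The formula $J\xi_n=\xi_nh$ is a bijection between the
$\sN$-equivariant isometries $J:W_{N,k}\to W_{N+2,k}$ and the unit
vectors $h\in L_k$.
\end{proposition}

\begin{proof}
An equivariant map $J$ is determined by $J\xi_n$. This form of degree
$n+1$ changes sign under $(1,2),\ldots,(2n-1,2n)$, so it equals
$\xi_nh$ with $h$ a linear form in the $y_i$. It is also symmetric in
$y_1,\ldots,y_k$ and killed by $E$, which means that $h\in L_k$.
Conversely, for $h\in L_k$ the equivariant map
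\begin{equation}\label{J}
Jf=aFf+(bx_{N+1}+cx_{N+2})f\qquad(F\text{ acting in }V_N)
\end{equation}
sends $\xi_n$ to $\xi_nh\in W_{N+2,k}$, since
$F\xi_n=\xi_n(y_1+\ldots+y_k)$. Hence it sends $W_{N,k}$ into
$W_{N+2,k}$. By Schur's lemma, $J^*J$ is the scalar
$\|\xi_nh\|^2/\|\xi_n\|^2=\|h\|^2$.
\end{proof}

\medskip\noindent{\bf Remark.} Thus $L_k$ is the multiplicity space of
$\pi_{(k+n,n)}$ in $\pi_{(k+n+1,n+1)}$, and its unit vectors are the
parameters of \cite{TV}, where their set is denoted by $\mathbb T^1$.
For $k\ge1$, it is the real unit vectors that form a circle. To cover
all embeddings one must admit complex ones too, as we do.

\section{Infinite-dimensional Schur--Weyl duality}
\label{infinite}

Fix a chain of Schur--Weyl embeddings
$V_\epsilon\hookrightarrow V_{\epsilon+2}\hookrightarrow
V_{\epsilon+4}\hookrightarrow\ldots$, where $\epsilon\in\{0,1\}$. Its
inductive limit $\Pi$ is the Hilbert completion of the union. Let
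$h^{(k)}_n\in L_k$ be the parameter of the embedding
$W_{k+2n,k}\hookrightarrow W_{k+2n+2,k}$, and put
$h^{(k)}=(h^{(k)}_0,h^{(k)}_1,\ldots)$.

The groups $\sinf$ and $SU(2)$ act unitarily in $\Pi$. The other
elements of $SL(2,\C)$ act boundedly on each summand of~\eqref{decomp}
below, but not on the whole sum. Accordingly, by the operator algebra
of $SL(2,\C)$ we mean the von Neumann algebra generated by $SU(2)$.

\begin{theorem}[Tsilevich--Vershik]\label{th:main}
For every chain of Schur--Weyl embeddings, the following hold.

{\rm(a)} As a representation of $\sinf\times SL(2,\C)$,
\begin{equation}\label{decomp}
\Pi=\bigoplus_{k=\epsilon,\epsilon+2,\ldots}\Pi_k\otimes M_{k+1},
\end{equation}
where $\Pi_k=\Pi_k(h^{(k)})$ is the inductive limit of the irreducible
representations $\pi_{(k)},\pi_{(k+1,1)},\pi_{(k+2,2)},\ldots$ under
the embeddings with parameters $h^{(k)}$.

{\rm(b)} The representations $\Pi_k$ of $\sinf$ are irreducible and
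pairwise nonequivalent. Thus the summands in~\eqref{decomp} are the
primary components of $\Pi$.

{\rm(c)} The operator algebras of $\sinf$ and $SL(2,\C)$ are the
commutants of each other, and each summand in~\eqref{decomp} is
irreducible under $\sinf\times SL(2,\C)$.
\end{theorem}

\begin{proof}
(a) By~\eqref{blocks}, the embeddings respect the sum~\eqref{fin} and
are the identity on the factors $M_{k+1}$. Taking the union over $N$
and completing gives~\eqref{decomp} with
$\Pi_k=\overline{\bigcup_NW_{N,k}}$. Corollary~\ref{irr} and
Proposition~\ref{embed} identify the terms and the embeddings.

(b) We use the usual compression argument. Let $T:\Pi_k\to\Pi_l$ be a
bounded intertwiner, and let $P_N$ be the orthogonal projection of
$\Pi_l$ onto $W_{N,l}$, where $N\ge k,l$. The map
$P_NT:W_{N,k}\to W_{N,l}$ commutes with $\sN$. By Corollary~\ref{irr}
and Schur's lemma, it is zero if $k\ne l$, and a scalar if $k=l$. This
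scalar does not depend on $N$, since it equals $(Tw,w)$ for a unit
vector $w\in W_{k,k}$. As $P_N\to1$ strongly, $T$ itself is zero or a
scalar, respectively.

(c) Let $\mathcal A$ and $\mathcal B$ be the algebras of all bounded
operators of the form $\bigoplus1\otimes A_k$ and
$\bigoplus B_k\otimes1$, respectively. Each is the commutant of the
other. By (b), the commutant of $\sinf$ is $\mathcal A$. Likewise, the
commutant of $SU(2)$ is $\mathcal B$, since the $M_{k+1}$ are
irreducible and nonequivalent. Hence $\sinf$ generates $\mathcal B$ and
$SU(2)$ generates $\mathcal A$. Finally, an operator commuting with
both groups lies in $\mathcal A\cap\mathcal B$, so it is a scalar on
each summand.
\end{proof}

\section{The case of $SL(d,\C)$}
\label{general}

Now let $V_N=(\C^d)^{\otimes N}$. Let $W_N$ be the common kernel of the
operators $E_{ab}$, $a<b$, by which the matrix units $e_b\mapsto e_a$
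of $\mathfrak{sl}_d$ act. We use the highest weight theorem
\cite[Lectures~14,~15]{FH}: a finite-dimensional
$\mathfrak{sl}_d$-module is completely reducible, and an irreducible
one has a unique line killed by these $E_{ab}$ and is determined by the
weight of that line. Write $\rho_\mu$ for the irreducible module whose
highest weight is a diagram $\mu$ with fewer than $d$ rows. Then
\eqref{fin} and~\eqref{blocks} become
$V_N=\bigoplus_\mu W_{N,\mu}\otimes\rho_\mu$ and
$\bigoplus_\mu J_\mu\otimes1$, where $W_{N,\mu}$ is the weight $\mu$
part of $W_N$.

Put $\om_r=\sum_{\sigma\in{\mathfrak S}_r}\operatorname{sgn}(\sigma)\,
e_{\sigma(1)}\otimes\cdots\otimes e_{\sigma(r)}\in W_r$. For a diagram
$\la$ with $N$ cells and column lengths $d\ge r_1\ge r_2\ge\ldots$, put
$\xi_\la=\om_{r_1}\otimes\om_{r_2}\otimes\cdots\in W_N$. By definition,
the orbit of $\xi_\la$ spans the Specht module $\pi_\la$. Only
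Lemma~\ref{key} needs a new proof; this time we split off a whole
column.

\begin{lemma}\label{keyd}
Every nonzero $\sN$-invariant subspace $U\subset W_N$ contains one of
the tensors $\xi_\la$.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=0$ being trivial. View tensors as
functions on words in the letters $1,\ldots,d$. Take the least $r$ with
$U\subset(\C^r)^{\otimes N}$, and fix a word $u$ that contains $r$ and
at which some element of $U$ does not vanish. Let $w\in W_N$ and
$1\le a<u_i$. Evaluating $E_{a,u_i}w=0$ at the word obtained from $u$
by changing its $i$th letter to $a$, we get the familiar Garnir-type
relation
\begin{equation}\label{garnir}
\sum_{p:\,u_p=a}\big((i,p)w\big)(u)=-w(u).
\end{equation}

We claim that for each $a=r-1,\ldots,0$ there are a set $I$ of $r-a$
positions, with $u_i>a$ for $i\in I$, and a tensor $w\in U$ that is
antisymmetric in $I$ and has $w(u)\ne0$. For $a=r-1$, let $I$ be one
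position of the letter $r$. Given such $I$ and $w$ for some $a\ge1$,
put
$$
w_p=w-\sum_{i\in I}(i,p)w\in U\qquad\text{for every $p$ with }u_p=a.
$$
Up to a nonzero factor, $w_p$ is the antisymmetrization of $w$ over
$I\cup\{p\}$. By~\eqref{garnir},
$$
\sum_pw_p(u)=\big(\#\{p:u_p=a\}+|I|\big)\,w(u)\ne0.
$$
So $w_p(u)\ne0$ for some $p$, which proves the claim for $a-1$.

For $a=0$, we obtain a nonzero element of $U\subset(\C^r)^{\otimes N}$
that is antisymmetric in $r$ positions. After a permutation, it has the
form $\om_r\otimes w'$. Therefore $\{w':\om_r\otimes w'\in U\}$ is a
nonzero ${\mathfrak S}_{N-r}$-invariant subspace of $W_{N-r}$. By
induction it contains some $\xi_\nu$, and reordering the factors of
$\om_r\otimes\xi_\nu$ gives some $\xi_\la\in U$.
\end{proof}

\begin{theorem}
Let $N_1<N_2<\ldots$, and let $\Pi$ be the inductive limit of the
spaces $(\C^d)^{\otimes N_i}$ under isometries commuting with
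${\mathfrak S}_{N_i}\times SL(d,\C)$. Then
$$
\Pi=\bigoplus_\mu\Pi_\mu\otimes\rho_\mu,
$$
where $\mu$ runs over the diagrams with fewer than $d$ rows and
$|\mu|\equiv N_1\pmod d$. Here $\Pi_\mu$ is an inductive limit of the
irreducible representations $\pi_\la$ with $|\la|=N_i\ge|\mu|$, where
$\la$ is obtained from $\mu$ by adding columns of length $d$.
Assertions {\rm(b)} and {\rm(c)} of Theorem~{\rm\ref{th:main}} hold for
this decomposition, with $SL(d,\C)$ and $SU(d)$ in place of $SL(2,\C)$
and $SU(2)$.
\end{theorem}

\begin{proof}
The action of the center of $SL(d,\C)$ shows that all $N_i$ are
congruent modulo $d$. The weight of $\xi_\la$ is $\la$ with its columns
of length $d$ removed, and for fixed $N$ it determines $\la$. So, by
Lemma~\ref{keyd}, each nonzero $W_{N,\mu}$ contains exactly one
$\xi_\la$. The proofs of Corollary~\ref{irr} and Theorem~\ref{th:main}
now apply as written, with weights in place of degrees and the maps
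$J_\mu$ in place of the parameters $h^{(k)}_n$.
\end{proof}

\end{document}
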